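\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Positivity of cotangent bundles without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14M10. Secondary: 14F10, 32Q45}
\keywords{Complete intersections, cotangent bundle, Green--Griffiths--Lang Conjecture}

\begin{abstract}
Let $X$ be an $n$-dimensional variety obtained from a projective manifold by taking $c\geq 2n-1$ successive smooth hypersurface sections of rapidly increasing degrees. We show that the cotangent bundle of $X$ is ample outside a divisor and that this divisor contains every entire curve in $X$. The hypersurfaces are not assumed to be general. Thus all such complete intersections, in every dimension, satisfy the Green--Griffiths--Lang Conjecture.
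\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a smooth complex projective variety of dimension $N$ with a very ample class $H$, and let
$$Y=X_0\supset X_1\supset\dots\supset X_c=X$$
be \emph{any} chain of smooth varieties in which $X_i$ is a hypersurface of degree $d_i$ in $X_{i-1}$. Put $n=\dim X$. We show that if
$$c\geq 2n-1,\qquad d_1\geq \delta(Y,H)\qquad\mbox{and}\qquad d_{i+1}\geq d_i^{\,2N},$$
then $\Omega_X$ is ample outside a proper closed subset $T\subset X$, and every nonconstant holomorphic map $\CC\to X$ has image in $T$.

The Green--Griffiths--Lang Conjecture asks for a proper closed subset containing all entire curves on every variety of general type. It is a main motivation for studying positivity of cotangent bundles. For a \emph{general} complete intersection of large degree with $c\geq n$, the ampleness of $\Omega_X$ was predicted by Debarre \cite{Debarre} and established by Brotbek and Darondeau \cite{BD} and by Xie \cite{Xie}. Deng \cite{Deng} and, for $c\geq 2n-2$, Coskun and Riedl \cite{CR} lowered the required degrees. These arguments vary the equations, so they give no information on special members of the family. For an arbitrary smooth member, Brotbek \cite{Brotbek} and Coskun and Riedl \cite{CR} proved that $\Omega_X$ is big. Bigness gives one differential equation for the entire curves, and by itself is not known to confine them when $n\geq 3$.

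Much more is known for surfaces. Miyaoka \cite{Miyaoka} and Lu and Yau \cite{LuYau} obtained conclusions like ours when $c_1^2>2c_2$, an inequality that fails for complete intersections of general type in $\PP^N$. McQuillan \cite{McQuillan} proved the Green--Griffiths--Lang Conjecture when $c_1^2>c_2$. A recent preprint of Guo, Hou and Xie \cite{GHX} treats all surfaces of general type, using \cite{OpenAI} to control algebraic curves. As they point out, the conjecture for entire curves remains open in higher dimensions. To our knowledge, our statement on entire curves is new for every $n\geq 3$, and the positivity statement is new already for $n=2$. Examples show that $T$ must be allowed to be a divisor, and that the positivity statement is false in every codimension if the degrees are equal.

We prove that the tautological class on $\PP\Omega_X$ is big on every subvariety $Z$ that dominates $X$. A theorem of Chardin and Philippon \cite{CP} provides equations for $Z$ for which B\'ezout's inequality is sharp up to a constant. We sort these equations by comparing their degrees with the $d_i$. Whenever the equation of $X_i$ or its differential is not a consequence of the equations of much lower degree, it removes one dimension in which $H$ is numerically significant. A Chern class identity shows that this happens often enough to make $H$ negligible on $Z$. Bigness then follows from the numerical criterion used in \cite{Brotbek, CR}.

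\subsection*{Organization of the paper} In \S\ref{sec-eq}, we construct the equations and prove two estimates on tangent spaces. In \S\ref{sec-main}, we prove the main theorem, apply it to entire curves and discuss its hypotheses.

\section{Equations and tangent spaces of subvarieties}\label{sec-eq}
We work over $\CC$, and varieties are irreducible. Fix $Y$ and $H$ as above. The letter $C$ denotes constants depending only on $(Y,H)$. Let
$$\pi: P_0=\PP\Omega_Y\to Y$$
be the bundle of lines in $T_Y$, and let $\xi$ be the class of $\OO_{\PP\Omega_Y}(1)$. We omit pullbacks of divisor classes from the notation. Since $\Omega_Y(2H)$ is globally generated, the class
$$A=\xi+3H$$
is very ample and $A-H$ is nef. For a subvariety $V\subset P_0$ of dimension $v$ and $0\leq k\leq v$, set
$$\deg_k V=H^k\cdot A^{v-k}\cdot V,\qquad \deg V=\deg_0V.$$
Then $\deg_0V\geq\deg_1V\geq\dots\geq 0$, and $\deg_kV=0$ for $k>N$.

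\begin{definition}
A \emph{flag of type $d_1\leq\dots\leq d_c$} is a chain of smooth varieties $Y=X_0\supset\dots\supset X_c=X$ in which $X_i$ is the divisor of a section $F_i\in H^0(X_{i-1},d_iH)$. We put $d_0=1$ and $P_i=\PP\Omega_{X_i}\subset P_0$.
\end{definition}

The variety $P_i$ is cut out of $P_{i-1}$ by two equations. The first is $F_i$. The second is $dF_i$, which is a section of $\xi+d_iH$ on $P_{i-1}\cap\{F_i=0\}$.

We need the following converse to B\'ezout's Theorem. See also \cite{Walsh}, where it is developed in terms of partial degrees.

\begin{theorem}[Chardin--Philippon \cite{CP}]\label{thm-CP}
For every $m$ there is a constant $C_m$ with the following property. Every subvariety $Z\subset\PP^m$ of codimension $r$ is an irreducible component of the zero locus of $r$ forms, the product of whose degrees is at most $C_m\deg Z$.
\end{theorem}

By differentiating these forms, as in the theory of zero estimates, we can make them transverse along $Z$.

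\begin{proposition}\label{prop-eq}
Let $Z\subset P_0$ be a subvariety of codimension $s$. There are positive integers $e_1\leq\dots\leq e_s$ and sections $Q_j\in H^0(P_0,e_jA)$ such that:
\begin{enumerate}
\item $Q_1,\dots,Q_s$ generate the ideal of $Z$ at its generic point.
\item Every subvariety $V\subset P_0$ of codimension $j$ containing $Z$ satisfies $e_1\cdots e_j\leq C\deg V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $P_0$ in $\PP^m$ by $A$. Let $G_1,\dots,G_r$ be the forms given by Theorem \ref{thm-CP}, of degrees $g_1\leq\dots\leq g_r$. We dehomogenize in an affine chart meeting $Z$. Let $(\OO,\mm)$ be the local ring of $\PP^m$ at the generic point of $Z$. By the refined B\'ezout inequality \cite[\S 12.3]{Fulton}, the length $\ell$ of $\OO/(G_1,\dots,G_r)$ is at most $C_m$. In particular, $\mm^\ell\subset(G_1,\dots,G_r)$.

We construct polynomials $R_1,\dots,R_r\in\mm$, independent modulo $\mm^2$, with $\deg R_j\leq Cg_j$. Suppose $R_1,\dots,R_{j-1}$ are given. The quotient $(\OO',\mm')$ of $\OO$ by these elements is regular of dimension $r-j+1$. If $G_1,\dots,G_j$ all lay in $\mm'^{\,\ell+1}$, Nakayama's Lemma would give $\mm'^{\,\ell}\subset(G_{j+1},\dots,G_r)\OO'$. This is impossible, since an $\mm'$-primary ideal needs at least $r-j+1$ generators. Hence some $G\in\{G_1,\dots,G_j\}$ has order $\mu$ in $\OO'$ with $1\leq\mu\leq\ell$.

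Order the coordinates so that the Jacobian of $R_1,\dots,R_{j-1}$ with respect to $x_1,\dots,x_{j-1}$ does not vanish identically on $Z$. The derivations
$$h\mapsto\det\frac{\partial(R_1,\dots,R_{j-1},h)}{\partial(x_1,\dots,x_{j-1},x_l)},\qquad j\leq l\leq m,$$
kill $R_1,\dots,R_{j-1}$ and form a frame for the tangent bundle of their zero locus at the generic point of $Z$. Since the characteristic is zero, a suitable composition of $\mu-1$ of them sends $G$ to a polynomial $R_j$ of order exactly $1$ in $\OO'$. We have
$$\deg R_j\leq g_j+\ell\sum_{l<j}\deg R_l\leq Cg_j,$$
which completes the construction.

The $R_j$ generate $\mm$, so some $s$ of them generate the ideal of $Z$ in the smooth variety $P_0$ at the generic point. Let $Q_1,\dots,Q_s$ be their homogenizations, ordered by degree. Then (1) holds and $e_1\cdots e_s\leq C\deg Z$.

Now let $V\supset Z$ have codimension $j<s$. By (1), one of $Q_1,\dots,Q_{j+1}$ does not vanish identically on $V$. Its divisor on $V$ has a component containing $Z$, of degree at most $e_{j+1}\deg V$. Repeating this gives $\deg Z\leq e_{j+1}\cdots e_s\deg V$, and (2) follows.
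\end{proof}

For $1\leq p\leq N$, let $\mathbb{G}_p\to Y$ be the bundle of $p$-dimensional subspaces of $T_Y$. Fix a very ample class $B_p$ on $\mathbb{G}_p$, with $B_1=A$ on $\mathbb{G}_1=P_0$. A subvariety $M\subset P_0$ with $\dim\pi(M)>0$ has two Gauss maps, both commuting with the projections to $Y$. Let $f=\dim M-\dim\pi(M)$ and let $(x,[u])$ be a general point of $M$.
\begin{itemize}
\item The \emph{horizontal Gauss map} $M\dashrightarrow\mathbb{G}_{\dim\pi(M)}$ sends $(x,[u])$ to $T_x\pi(M)$.
\item The \emph{vertical Gauss map} $M\dashrightarrow\mathbb{G}_{f+1}$ sends $(x,[u])$ to the tangent space at $u$ of the cone in $T_xY$ over the fiber $M_x$.
\end{itemize}

\begin{lemma}\label{lem-gauss}
Let $e\geq 1$. Suppose that the ideal of $M$ at its generic point is generated by sections of multiples $e'A$ with $1\leq e'\leq e$. Let $\gamma:M\dashrightarrow\mathbb{G}_p$ be either Gauss map, and let $\widetilde M\to M$ be a resolution on which $\gamma$ is a morphism. Then the class $CeA-\gamma^*B_p$ is effective on $\widetilde M$.
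\end{lemma}

\begin{proof}
We may pass to a higher resolution, since effective classes push forward to effective classes. Let $j$ be the codimension of $M$, and let $\mathbb{T}$ be the Grassmann bundle of codimension $j$ subspaces of $T_{P_0}$. Embed $\mathbb{T}$ by a class $B'$, the sum of the Pl\"ucker class and a fixed multiple of $A$. The map $\tau:M\dashrightarrow\mathbb{T}$ recording the tangent space of $M$ is defined by the wedge product of the differentials of $j$ generators. This is a section of $\bigwedge^j\Omega_{P_0}(bA)|_M$ with $b\leq je$. Hence $CeA-\tau^*B'$ is effective.

The subspaces meeting $\ker d\pi$ in dimension $f$ form a locally closed subset $S\subset\mathbb{T}$, which contains the image of the generic point of $M$. We have $\gamma=\phi\circ\tau$ for a morphism $\phi:S\to\mathbb{G}_p$ that depends only on $j$, $f$ and the choice of Gauss map. Cover $S$ by finitely many open sets on which $\phi$ is given by forms, of degrees at most $b'$. One of these open sets contains the image of the generic point of $M$, so $b'\tau^*B'-\gamma^*B_p$ is effective. There are only finitely many morphisms $\phi$ to consider.
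\end{proof}

The next lemma is a quantitative form of the standard Chern class proof of Zak's theorem on tangencies \cite{Zak} for smooth hypersurfaces. This is where the smoothness of the whole flag is essential.

\begin{lemma}\label{lem-chern}
Fix a flag, let $1\leq i\leq c$ and $1\leq p\leq\dim X_i$, and put $k=\dim X_i-p+1$. Let $W$ be an effective $k$-cycle on $\mathbb{G}_p$ supported on the locus of subspaces of $T_{X_i}$. Then
$$H^k\cdot W\leq C\sum_{l=1}^k d_i^{-l}\,H^{k-l}\cdot(B_p+d_{i-1}H)^l\cdot W.$$
\end{lemma}

\begin{proof}
Let $U$ be the tautological subbundle. On the locus where $U\subset T_{X_i}$, the bundle $E=T_{X_{i-1}}/U$ has rank $k$ and surjects onto the normal bundle $\OO(d_iH)$. Therefore
\begin{equation}\label{eq-chern}
0=c_k(E(-d_iH))=\sum_{l=0}^k c_l(E)(-d_iH)^{k-l}.
\end{equation}
We also have $c(E)=c(T_Y/U)\prod_{1\leq j<i}(1+d_jH)^{-1}$.

Represent the classes $c_b(T_Y/U)$ by smooth forms on the fixed compact manifold $\mathbb{G}_p$, and compare them with a K\"ahler form in the class $B_p$. This shows that $|c_b(T_Y/U)\cdot W'|\leq CB_p^b\cdot W'$ for every effective $b$-cycle $W'$. Since $H$ is base point free, we may take $W'=H^{k-b}\cdot W$. We obtain
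$$|c_l(E)\cdot H^{k-l}\cdot W|\leq C\,H^{k-l}\cdot(B_p+d_{i-1}H)^l\cdot W.$$
Now intersect (\ref{eq-chern}) with $W$ and divide by $d_i^k$.
\end{proof}

\section{Ampleness outside a divisor}\label{sec-main}
Following \cite{CR}, we say that $\Omega_X$ is \emph{ample outside $T$} if there is an $\epsilon>0$ such that $\xi\cdot\Gamma\geq\epsilon H\cdot\Gamma$ for every curve $\Gamma\subset\PP\Omega_X$ with $\pi(\Gamma)\not\subset T$. We will use Siu's criterion for bigness.

\begin{theorem}\cite[Theorem 2.2.15]{Lazarsfeld}\label{thm-siu}
Let $L$ and $L'$ be nef classes on a projective variety of dimension $z$. If $L^z>zL^{z-1}\cdot L'$, then $L-L'$ is big.
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Let $Y$ be a smooth projective variety of dimension $N=n+c$ with a very ample class $H$, where $n\geq 2$ and $c\geq 2n-1$. For every integer $a\geq 1$ there is a number $\delta=\delta(Y,H,a)$ with the following property. Let $Y=X_0\supset\dots\supset X_c=X$ be any flag whose type satisfies
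$$d_1\geq\delta\qquad\mbox{and}\qquad d_{i+1}\geq d_i^{\,2N}\quad\mbox{for } 1\leq i<c.$$
\begin{enumerate}
\item The class $\xi-aH$ is big on every subvariety of $\PP\Omega_X$ that dominates $X$.
\item There is a proper closed subset $T\subset X$ such that, on every subvariety $W\subset\PP\Omega_X$ with $\pi(W)\not\subset T$, some positive multiple of $\xi-aH$ has a nonzero section. In particular, $\Omega_X$ is ample outside $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails for every $\delta$. Then there is a sequence of flags with $d_1\to\infty$ and $d_{i+1}\geq d_i^{2N}$, together with subvarieties $Z\subset P_c$ dominating $X$ on which $A-(a+3)H$ is not big. We suppress the index of the sequence.

All limits and the symbols $O$, $o$ and $\asymp$ refer to a fixed nonprincipal ultrafilter on the indices. Thus dimensions and other data taking finitely many values may be regarded as constant. For two positive sequences $x$ and $y$, exactly one of $x=o(y)$ and $y=O(x)$ holds.

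For a sequence of subvarieties $V\subset P_0$, define
$$\nu(V)=\max\{k:\ \deg_kV\asymp\deg V\}.$$
Then $0\leq\nu(V)\leq N$, and $\deg_kV=o(\deg V)$ implies $\nu(V)<k$. By Theorem \ref{thm-siu}, we have $\deg Z\leq(a+3)(\dim Z)\deg_1Z$. Hence
\begin{equation}\label{eq-nuZ}
\nu(Z)\geq 1.
\end{equation}

\smallskip
\noindent\emph{Step 1: cutting down to $Z$.}
Choose $Q_1,\dots,Q_s$ and $e_1\leq\dots\leq e_s$ for $Z$ by Proposition \ref{prop-eq}. Call a subvariety $V\supset Z$ of codimension $j$ in $P_0$ \emph{tight} if $\deg V\asymp e_1\cdots e_j$. Let $V_j$ be the unique component of $\{Q_1=\dots=Q_j=0\}$ containing $Z$. By B\'ezout's Theorem and Proposition \ref{prop-eq}(2), the varieties $P_0=V_0\supset\dots\supset V_s=Z$ are tight.

Let $V$ be tight of codimension $j<s$. Let $V'\supset Z$ be a component of the divisor of a nonzero section of a line bundle $L$ on $V$. We claim the following.
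\begin{enumerate}
\item[(a)] If $L=eA$ with $e=O(e_{j+1})$, then $V'$ is tight and $\nu(V')\leq\nu(V)$.
\item[(b)] If $L=d_iH$ or $L=\xi+d_iH$, where $i\geq 1$ and $d_i=O(e_{j+1})$, then $V'$ is tight and $\nu(V')\leq\nu(V)-1$.
\end{enumerate}
Indeed, since $A$ and $H$ are nef, in the two cases we have respectively
\begin{equation}\label{eq-cut}
\deg_kV'\leq e\deg_kV\qquad\mbox{and}\qquad\deg_kV'\leq d_i\deg_{k+1}V+\deg V.
\end{equation}
Taking $k=0$ and using Proposition \ref{prop-eq}(2) gives $\deg V'\asymp e_{j+1}\deg V$, so $V'$ is tight. Now take $k=\nu(V')$ and divide (\ref{eq-cut}) by $e_{j+1}\deg V$. In case (a) we get $\deg_kV\asymp\deg V$. In case (b) we have $e_{j+1}\to\infty$, and we get $\deg_{k+1}V\asymp\deg V$. This proves (a) and (b). We also have:
\begin{enumerate}
\item[(c)] If $V$ is tight and contains $V_{j'}$, then $\nu(V_{j'})\leq\nu(V)$.
\end{enumerate}
For if $V$ has codimension $j<j'$, then one of $Q_1,\dots,Q_{j+1}$ is nonzero on $V$. Apply (a) to a component of its divisor containing $V_{j'}$, and repeat.

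\smallskip
\noindent\emph{Step 2: sorting the equations.}
For $1\leq i\leq c$, put
$$M_i=V_{\#\{j\,:\,e_j=o(d_i)\}},\qquad Z_i=V_{\#\{j\,:\,e_j=O(d_i)\}}.$$
With $Z_0=P_0$, we have a chain of tight varieties
$$Z_0\supset M_1\supset Z_1\supset M_2\supset\dots\supset M_c\supset Z_c\supset Z.$$
We claim that
\begin{equation}\label{eq-Zi}
Z_i\subset P_i\qquad\mbox{and}\qquad\pi(Z_i)=X_i.
\end{equation}

Assume inductively that $Z_{i-1}\subset P_{i-1}$, and suppose that $Z_i=V_j$ is not contained in $P_i$. Then $j<s$. Cut $Z_i$ by $F_i$, or by $dF_i$ if $F_i$ vanishes on it. We obtain a subvariety of codimension $j+1$ containing $Z$, of degree $O(d_ie_1\cdots e_j)$. Proposition \ref{prop-eq}(2) gives $e_{j+1}=O(d_i)$, contrary to the definition of $Z_i$. Hence $Z_i\subset P_i$.

Since $Z_i$ has codimension at most $2N-2$, we have $\deg Z_i=O(d_i^{2N-2})$. The growth of the degrees then gives
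\begin{equation}\label{eq-gap}
d_i\deg Z_i=o(d_{i+1})\qquad\mbox{for } 1\leq i<c.
\end{equation}
We have $\pi(Z_c)=X_c$ because $Z$ dominates $X$. Let $1\leq i<c$ and suppose $\pi(Z_{i+1})=X_{i+1}$. Then $\pi(Z_i)$ is either $X_i$ or $X_{i+1}$. Its $H$-degree is at most $\deg Z_i=o(d_{i+1})$, while that of $X_{i+1}$ is at least $d_{i+1}$. This proves (\ref{eq-Zi}) by descending induction.

\smallskip
\noindent\emph{Step 3: the fibers of $Z_i$ are large.}
Let $f_i=\dim Z_i-\dim X_i$. We claim that
\begin{equation}\label{eq-fi}
f_i\geq c-i\qquad\mbox{for } 1\leq i\leq c.
\end{equation}
This is analogous to the degree bound for smooth invariant hypersurfaces of a foliation \cite{BM}. It suffices to prove that $f_i<f_{i-1}$ for $i\geq 2$.

By (\ref{eq-Zi}), the section $F_i$ is nonzero on $Z_{i-1}$ and vanishes on $Z_i$. So $f_i\leq f_{i-1}$. If equality holds, then $Z_i$ is a component of the divisor of $F_i$, and $\deg Z_i\leq d_i\deg Z_{i-1}$. Apply Lemma \ref{lem-chern} with $p=1$, $k=\dim X_i$ and $W=A^{f_i}\cdot Z_i$. Since $Z_i$ dominates $X_i$, we find
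$$d_i\leq H^k\cdot X_i\leq H^k\cdot W=O\Big(\frac{d_{i-1}}{d_i}\deg Z_i\Big)=O(d_{i-1}\deg Z_{i-1}).$$
This contradicts (\ref{eq-gap}).

\smallskip
\noindent\emph{Step 4: each $F_i$ lowers $\nu$.}
The ideal of $M_i$ is generically generated by equations of degree $o(d_i)$. Let $\gamma:\widetilde M_i\to\mathbb{G}_p$ be a resolution of either Gauss map. By Lemma \ref{lem-gauss}, there is a number $\eta=o(d_i)$ such that $\eta A-D$ is effective, where $D$ is the nef class $\gamma^*B_p+d_{i-1}H$. Put $m=\dim M_i$. Replacing the nef factors one at a time gives
\begin{equation}\label{eq-small}
D^l\cdot H^b\cdot A^{m-l-b}\cdot\widetilde M_i\leq\eta^l\deg M_i\qquad\mbox{for } l+b\leq m.
\end{equation}

By (\ref{eq-Zi}), the image $\pi(M_i)$ is $X_{i-1}$ or $X_i$. Suppose it is $X_i$. Then the horizontal Gauss map records the tangent spaces of $X_i$. Lemma \ref{lem-chern}, with $k=1$ and $W=\gamma_*(A^{m-1})$, together with (\ref{eq-small}) gives
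$$\deg_1M_i\leq C\frac{\eta}{d_i}\deg M_i=o(\deg M_i).$$
Thus $\nu(M_i)=0$, which contradicts (c) and (\ref{eq-nuZ}).

Therefore $\pi(M_i)=X_{i-1}$, and $F_i$ is nonzero on $M_i$. Let $S_i$ be a component of its divisor that contains $Z_i$. If $M_i=V_j$, then $j<s$, and $d_i=O(e_{j+1})$ by the definition of $M_i$. By (b) and (c), the variety $S_i$ is tight and
\begin{equation}\label{eq-drop}
d_i\deg M_i=O(\deg S_i),\qquad \nu(Z_i)\leq\nu(S_i)\leq\nu(Z_{i-1})-1.
\end{equation}
Since $\nu(Z_c)\geq\nu(Z)\geq 1$, it follows that
\begin{equation}\label{eq-lower}
\nu(S_i)\geq\nu(Z_i)\geq c-i+1\qquad\mbox{for } 1\leq i\leq c.
\end{equation}

\smallskip
\noindent\emph{Step 5: for $i\leq n$, the differential $dF_i$ lowers $\nu$ again.}
Let $1\leq i\leq n$, and suppose that $dF_i$ vanishes on $S_i$, so that $S_i\subset P_i$. The general fibers of $S_i\to X_i$ and of $M_i\to X_{i-1}$ have the same dimension $f$. By (\ref{eq-fi}), we have $f\geq f_i\geq c-i$.

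Resolve the vertical Gauss map $\gamma:\widetilde M_i\to\mathbb{G}_{f+1}$ by a resolution that is an isomorphism over the codimension one points of the normalization of $M_i$. There is then a prime divisor $\widetilde S\subset\widetilde M_i$ that maps generically finitely onto $S_i$.

We check that $\gamma(\widetilde S)$ consists of subspaces of $T_{X_i}$. Let $q$ be a general point of $\widetilde S$, lying over $x\in X_i$. At $q$, the map $\widetilde S\to S_i$ is \'etale and the map $\widetilde S\to X_i$ is a submersion. Choose analytic coordinates $(t,y)$ on $X_{i-1}$ near $x$ with $X_i=\{t=0\}$. Near $q$, the pullback of $t$ is a power of a local equation $\tau$ of $\widetilde S$, and $(\tau,y)$ is a submersion.

Let $K$ be the kernel of the differential of $(\tau,y)$, a bundle of rank $f$. The differential of $\widetilde M_i\to P_0$ maps $K$ into $\ker d\pi$. It is injective on $K_q$, because $K_q\subset T_q\widetilde S$. Thus $K$ defines a holomorphic map to $\mathbb{G}_{f+1}$ near $q$. This map agrees with $\gamma$ at general points, hence also at $q$. The image of $K_q$ is the tangent space of the fiber of $S_i$ over $x$, and this fiber lies in the projectivization of $T_xX_i$. So $\gamma(q)\subset T_xX_i$, as desired.

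We may therefore apply Lemma \ref{lem-chern} with $p=f+1$,
$$k=\dim X_i-f\leq(N-i)-(c-i)=n,\qquad W=\gamma_*(A^{m-1-k}\cdot\widetilde S).$$
Since $\widetilde S$ is a component of an effective divisor of class $d_iH$, we obtain from (\ref{eq-small})
\begin{align*}
\deg_kS_i&\leq C\sum_{l=1}^kd_i^{-l}\,D^l\cdot H^{k-l}\cdot A^{m-1-k}\cdot\widetilde S\\
&\leq C\sum_{l=1}^k\Big(\frac{\eta}{d_i}\Big)^l d_i\deg M_i.
\end{align*}
By (\ref{eq-drop}), the right side is $o(\deg S_i)$. Hence $\nu(S_i)\leq n-1$. On the other hand, (\ref{eq-lower}) and the hypothesis $c\geq 2n-1$ give $\nu(S_i)\geq c-n+1\geq n$. This contradiction shows that $dF_i$ is nonzero on $S_i$.

In particular $S_i\neq Z$. If $M_i=V_j$, then $S_i$ has codimension $j+1<s$ and $d_i=O(e_{j+2})$. Apply (b) to a component of the divisor of $dF_i$ on $S_i$ containing $Z_i$. Together with (c) and (\ref{eq-drop}), this gives
$$\nu(Z_i)\leq\nu(Z_{i-1})-2\qquad\mbox{for } 1\leq i\leq n.$$
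Consequently $\nu(Z_n)\leq N-2n=c-n$. This contradicts (\ref{eq-lower}) and proves (1).

\smallskip
To prove (2), we construct for every closed subset $S\subset\PP\Omega_X$ a proper closed subset $T_S\subset X$ that works for all subvarieties $W\subset S$. We use Noetherian induction, and we may assume that $S$ is irreducible. If $S$ does not dominate $X$, take $T_S=\pi(S)$. Otherwise (1) gives a nonzero section $\sigma$ of a positive multiple of $\xi-aH$ on $S$. Take $T_S=T_{\{\sigma=0\}}$. A subvariety $W\subset S$ either lies in $\{\sigma=0\}$ or carries the nonzero section $\sigma|_W$. The case $S=\PP\Omega_X$ gives $T$. Taking $W$ to be a curve shows that $\Omega_X$ is ample outside $T$.
\end{proof}

The passage to entire curves is standard and goes back to \cite{LuYau}.

\begin{corollary}\label{cor-GGL}
Let $X$ and $T$ be as in Theorem \ref{thm-main}. Every nonconstant holomorphic map $\varphi:\CC\to X$ has image in $T$. Every curve $\Gamma\subset X$ of geometric genus $g$ not contained in $T$ satisfies $2g-2\geq aH\cdot\Gamma$.
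\end{corollary}

\begin{proof}
Suppose that $\varphi(\CC)\not\subset T$. After composing with the exponential map, we may assume that $\varphi$ is not a rational map. Its Nevanlinna characteristic then satisfies $\mathcal{T}_{\varphi,H}(r)/\log r\to\infty$.

Let $\varphi':\CC\to\PP\Omega_X$ be the tangent lift. By Theorem \ref{thm-main}(2), a positive multiple of $\xi-aH$ has a nonzero section on the Zariski closure of the image of $\varphi'$. The First Main Theorem gives
$$a\,\mathcal{T}_{\varphi,H}(r)\leq\mathcal{T}_{\varphi',\xi}(r)+O(1).$$
McQuillan's tautological inequality \cite{McQuillan, Vojta} states that
$$\mathcal{T}_{\varphi',\xi}(r)\leq O(\log^+\mathcal{T}_{\varphi,H}(r)+\log r)$$
for $r$ outside a set of finite measure. These three statements are incompatible.

The tangent lift $\Gamma'$ of $\Gamma$ satisfies $2g-2\geq\xi\cdot\Gamma'\geq aH\cdot\Gamma$, which proves the second assertion.
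\end{proof}

\begin{corollary}
Assume that $n\geq 2$ and $N\geq 3n-1$. Let $D_1,\dots,D_{N-n}\subset\PP^N$ be any smooth hypersurfaces meeting transversely, whose degrees satisfy $d_1\geq\delta(N)$ and $d_{i+1}\geq d_i^{\,2N}$. Then their intersection satisfies the Green--Griffiths--Lang Conjecture.
\end{corollary}

\begin{remark}
The set $T$ can be forced to contain a divisor. Take $Y=\PP^N$ and $F_i=\sum_ja_{ij}x_j^{d_i}$ with general coefficients and $d_i\geq 2$. These equations define a flag by Bertini's Theorem. Along $X\cap\{x_0=0\}$, the section $\partial/\partial x_0$ of $T_{\PP^N}(-1)$ is nowhere zero and tangent to $X$. So the restriction of $\Omega_X$ to this divisor has $\OO(-1)$ as a quotient.
\end{remark}

\begin{remark}
Theorem \ref{thm-main} is false for equal degrees, however large $c$ and $d$ are. The examples are the Fermat complete intersections of Terasoma \cite{Terasoma}; compare \cite{DR}. Choose distinct $a_0,\dots,a_N\in\CC$ and put
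$$F_i=\sum_ja_j^{i-1}x_j^d,\qquad w_j=\prod_{l\neq j}(a_j-a_l).$$
Vandermonde determinants show that all the $X_i$ are smooth. By Lagrange interpolation, $\sum_jR(a_j)/w_j=0$ for every polynomial $R$ of degree less than $N$. Hence the points of $X$ are the solutions of $w_jx_j^d=R(a_j)$ with $R\neq 0$ and $\deg R\leq n$. For $t\notin\{a_0,\dots,a_N\}$, the same identity shows that the vector field
$$\sum_j\frac{x_j}{a_j-t}\,\frac{\partial}{\partial x_j}$$
is tangent to $X$ along the divisor $R(t)=0$. It has no zeros on $X$. Thus $\Omega_X$ has a trivial quotient on each member of a family of divisors with dense union.
\end{remark}

\begin{remark}
For $Y=\PP^N$, Theorem \ref{thm-main}(1) fails when $c<n$, since $X$ then has no symmetric differentials \cite{BR}. We do not know whether it holds for $n\leq c\leq 2n-2$, or when only $X$, rather than the whole flag, is smooth. Our proof does not give an explicit value of $\delta$.
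\end{remark}

\begin{thebibliography}{99}

\bibitem{Brotbek} D. Brotbek, Hyperbolicity related problems for complete intersection varieties, Compos. Math. 150 (2014).

\bibitem{BD} D. Brotbek and L. Darondeau, Complete intersection varieties with ample cotangent bundles, Invent. Math. 212 (2018).

\bibitem{BR} P. Br\"uckmann and H.-G. Rackwitz, $T$-symmetrical tensor forms on complete intersections, Math. Ann. 288 (1990).

\bibitem{BM} M. Brunella and L. G. Mendes, Bounding the degree of solutions to Pfaff equations, Publ. Mat. 44 (2000).

\bibitem{CP} M. Chardin and P. Philippon, R\'egularit\'e et interpolation, J. Algebraic Geom. 8 (1999); erratum, 11 (2002).

\bibitem{CR} I. Coskun and E. Riedl, Effective bounds on ampleness of cotangent bundles, arXiv:1810.07666.

\bibitem{Debarre} O. Debarre, Varieties with ample cotangent bundle, Compos. Math. 141 (2005).

\bibitem{Deng} Y. Deng, On the Diverio--Trapani conjecture, arXiv:1703.07560.

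\bibitem{DR} S. Diverio and E. Rousseau, The exceptional set and the Green--Griffiths locus do not always coincide, Enseign. Math. 61 (2015).

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{GHX} B. Guo, L. Hou and S.-Y. Xie, Entire curves on surfaces of log general type, arXiv:2612.24584.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LuYau} S. Lu and S.-T. Yau, Holomorphic curves in surfaces of general type, Proc. Nat. Acad. Sci. USA 87 (1990).

\bibitem{McQuillan} M. McQuillan, Diophantine approximations and foliations, Publ. Math. IH\'ES 87 (1998).

\bibitem{Miyaoka} Y. Miyaoka, Algebraic surfaces with positive indices, in \emph{Classification of Algebraic and Analytic Manifolds}, Progr. Math. 39, Birkh\"auser, 1983.

\bibitem{OpenAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, 2026.

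\bibitem{Terasoma} T. Terasoma, Complete intersections of hypersurfaces: the Fermat case and the quadric case, Japan. J. Math. 14 (1988).

\bibitem{Vojta} P. Vojta, On McQuillan's ``tautological inequality'' and the Weyl--Ahlfors theory of associated curves, arXiv:0706.3044.

\bibitem{Walsh} M. Walsh, The polynomial method over varieties, Invent. Math. 222 (2020).

\bibitem{Xie} S.-Y. Xie, On the ampleness of the cotangent bundles of complete intersections, Invent. Math. 212 (2018).

\bibitem{Zak} F. L. Zak, \emph{Tangents and Secants of Algebraic Varieties}, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
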